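\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}

\title{Existence of diagonally implicit multistage integration methods of every order with Runge--Kutta stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diagonally implicit multistage integration methods (DIMSIMs) were introduced by Butcher in 1993. Their purpose is to attain order and stage order $s$ with $s$ stages while keeping the linear stability behaviour of a Runge--Kutta method. This requirement is a system of $(s-1)(s+2)/2$ nonlinear equations, which has been solved order by order, partly numerically, up to order eight.

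Our main result is that real DIMSIMs with Runge--Kutta stability exist in every order, both explicit ones and implicit ones with a small diagonal element. We interpret Runge--Kutta stability as the condition that a pole of a rational matrix function be apparent. We then separate the coincident abscissae of the Taylor method in such a way that this condition is preserved.

We also show that, if more stages are allowed, the abscissae and the stability function can be prescribed. As an application, we obtain $L$-stable methods with Runge--Kutta stability of arbitrarily high order and stage order.
\end{abstract}

\tableofcontents

\section{Introduction}
An explicit Runge--Kutta method with $s\ge 5$ stages cannot have order $s$, by a theorem of Butcher \cite{Bu65}. One can get around this barrier by passing several quantities from one step to the next, but this usually creates parasitic modes which spoil stability. DIMSIMs with Runge--Kutta stability were proposed in \cite{Bu93} to avoid both difficulties. They have $s$ stages, order $s$ and stage order $s$, and all their parasitic eigenvalues vanish identically. In this paper we prove that such methods exist for every $s$.

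\subsection{Classical examples and the existence problem}\label{sec:examples}
For an equation $y'=f(y)$, one step of a DIMSIM with step size $h$ is
\begin{equation}\label{eq:step}
 Y=hAf(Y)+y^{[n-1]},\qquad y^{[n]}=hBf(Y)+Vy^{[n-1]}.
\end{equation}
Here $A,B,V$ are real $s\times s$ matrices, $V$ has rank one, and $A$ is lower triangular with constant diagonal $\lambda$. The stage $Y_i$ approximates $y(x_{n-1}+c_ih)$, and the numbers $c_0,\ldots,c_{s-1}$ are called the abscissae. The method is of {\em type 1} (explicit) if $\lambda=0$, and of {\em type 2} if $\lambda>0$. It has {\em Runge--Kutta stability} if its stability matrix $M(z)=V+zB(I-zA)^{-1}$ satisfies
\[
 \det(wI-M(z))=w^{s-1}(w-R(z))
\]
for a rational function $R$.

The basic example, from \cite{Bu93}, is
\[
 \bc=(0,1),\quad
 A=\begin{pmatrix}0&0\\2&0\end{pmatrix},\quad
 B=\frac14\begin{pmatrix}5&1\\3&-1\end{pmatrix},\quad
 V=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
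\]
It has order and stage order $2$, and $R(z)=1+z+z^2/2$. In general, order and stage order $s$ determine $B$ in terms of $\bc,A,V$. Runge--Kutta stability then amounts to $(s-1)(s+2)/2$ polynomial equations in the same number of free entries of $A$ and $V$.

Methods of order $3$ were found by Butcher and Jackiewicz \cite{BJ93}, and methods of order $4$ by the same authors \cite{BJ96} and by Wright \cite{Wr01}. Orders $5$ and $6$ were reached in \cite{BJ98}, and orders $7$ and $8$ by Butcher, Jackiewicz and Mittelmann \cite{BJM}, by numerical least squares minimization. An account of these constructions is given in Jackiewicz's book \cite[Chapter 3]{Ja}. To our knowledge, the following question has remained open.

\begin{prob}[Existence of DIMSIMs]\label{prob:main}\normalfont
For every $s$, is there a real $s$-stage DIMSIM of type 1, and one of type 2, with order $s$, stage order $s$ and Runge--Kutta stability?
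\end{prob}

The equality between the numbers of equations and unknowns does not guarantee a real solution. For instance, let $s=2$, $\lambda=0$, $\bc=(0,\gamma)$, and let $(1-\nu,\nu)$ be the common row of $V$. Runge--Kutta stability then forces $\sigma=\nu\gamma$ to satisfy $2\sigma^2-(2+\gamma)\sigma+1=0$. This has no real solution for $0<\gamma<2\sqrt2-2$.

\subsection{Unfolding of the Taylor method}
To a DIMSIM we attach the rational matrix function
\[
 Z(w)=A+(wI-V)^{-1}B=A+\frac{C}{w}+\frac{\one b^T}{w-1},
\]
where $\one=(1,\ldots,1)^T$. Runge--Kutta stability says that the pole at $w=0$ is {\em apparent}, in the sense that the characteristic polynomial of $Z(w)$ is regular there.

If the stages are replaced by their divided differences, the order conditions keep their meaning when all abscissae coincide. In this limit they are solved by the Taylor method, which has $C=0$ and the stability function
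\[
 E_s(z)=1+z+\frac{z^2}{2!}+\cdots+\frac{z^s}{s!}.
\]
The Taylor method is not a DIMSIM, since it uses derivatives of $f$. When we separate the abscissae, a residue $C$ appears. We shall keep the pole apparent by preserving a block triangular form of $Z(w)$, with one block for each factor in a real factorization of $E_s$.

For odd $s$ we use one linear factor and quadratic factors. Each quadratic factor requires one abscissa to be, to first order, the mean of the preceding ones. For $s=5$, for example, this leads to abscissae of the form $\varepsilon(0,2,1,9,3)+O(\varepsilon^2)$. For even $s$ there is no linear factor, and starting with a quadratic one would make the first two abscissae coincide. We therefore start with a quartic factor, on whose block the residue is regular nilpotent.

\subsection{Statement of the main theorem}
\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro1}
For every $s\ge3$ there is $\lambda_0>0$ with the following property. For each $\lambda$ with $0\le\lambda<\lambda_0$, there exists a real $s$-stage DIMSIM with diagonal $\lambda$ such that:
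\begin{enumerate}
\item its abscissae are distinct points of $[0,1]$;
\item it has order $s$ and stage order $s$;
\item it has Runge--Kutta stability, with $R=E_s$ if $\lambda=0$.
\end{enumerate}
\end{thm}

The case $s=1$ is trivial and the case $s=2$ is in \cite{Bu93}. Hence Problem \ref{prob:main} has an affirmative answer. For $\lambda=0$ the number of stages cannot be reduced, since $R=\tr\,M$ is then a polynomial whose degree is at most the number of stages.

Let us compare this with earlier work. The closest general result is the construction of methods with {\em inherent Runge--Kutta stability} by Wright \cite{Wr02} and by Butcher and Wright \cite{BW}. These are obtained in any order $p$ by linear operations. However, they have $p+1$ stages and $p+1$ external values, and their matrix $V$ need not have rank one, so they do not answer Problem \ref{prob:main}.

The function $Z(w)$ is a known tool in the stability theory of general linear methods, see \cite{Bu87}. Nearly coincident abscissae were used by Shanks \cite{Sh} to satisfy Runge--Kutta order conditions approximately; here all conditions hold exactly. For the quartic factor we use Schur's theorem on the Galois group of $E_s$, and a known independence property of the Mishchenko--Fomenko polynomials \cite{MF,Bo}.

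\subsection{Prescribed abscissae and $L$-stability}
With additional stages, an apparent pole can be produced by an explicit gauge transformation, and no smallness assumption is needed.

\begin{thm}[Theorem \ref{thm:prescribed}, Corollary \ref{cor:L}]\label{thm:intro2}
Let $p\ge1$, $s\ge2p+2$ and $\lambda\ge0$. Let $N$ be a real polynomial of degree at most $s$ such that $R(z)=N(z)/(1-\lambda z)^s=e^z+O(z^{p+1})$. Then for any distinct real abscissae there is an $s$-stage DIMSIM with diagonal $\lambda$, order and stage order $p$, Runge--Kutta stability and stability function $R$.

In particular, there are $L$-stable DIMSIMs with Runge--Kutta stability of arbitrarily high order and stage order.
\end{thm}

\subsection{A further discussion}
Theorem \ref{thm:intro1} is an existence theorem. Its abscissae are clustered, and we make no claim about the size of the coefficients or about efficiency. We do not decide whether methods of order $s$ with $s$ equally spaced abscissae exist for all $s$. Nor do we claim that the type 2 methods of Theorem \ref{thm:intro1} are $A$-stable. Our $L$-stable methods have more stages than their order.

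\section{DIMSIMs and apparent poles}
In this section we recall the order conditions, and we translate the construction of a DIMSIM into a problem on rational matrix functions.

Vectors and matrices of size $s$ are indexed by $0,\ldots,s-1$. We write $\be_0,\ldots,\be_{s-1}$ for the standard basis, and $J$ for the matrix with $J\be_k=\be_{k+1}$ for $k<s-1$ and $J\be_{s-1}=0$. For $\bc\in\R^s$, the column vector with entries $e^{c_iz}$ is denoted by $e^{\bc z}$.

\subsection{Order conditions}
\begin{df}[DIMSIM]\normalfont
An {\em $s$-stage DIMSIM with diagonal $\lambda$} is a method \eqref{eq:step}, with distinct real abscissae $\bc$, in which $A$ is lower triangular with all diagonal entries equal to $\lambda$, and $V=\one v^T$ with $v^T\one=1$.

It has {\em order and stage order $p$} if there are $\alpha_0,\ldots,\alpha_p\in\R^s$ with the following property. For each smooth solution $y$, the input $\sum_k\alpha_kh^ky^{(k)}(x)$ produces the stages $Y_i=y(x+c_ih)+O(h^{p+1})$ and the output $\sum_k\alpha_kh^ky^{(k)}(x+h)+O(h^{p+1})$.
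\end{df}

\begin{thm}[Butcher \cite{Bu93}, see also {\cite[Chapter 2]{Ja}}]
Put $\alpha(z)=\sum_k\alpha_kz^k$. The above property holds if and only if
\[
 e^{\bc z}=zAe^{\bc z}+\alpha(z)+O(z^{p+1}),\qquad
 e^z\alpha(z)=zBe^{\bc z}+V\alpha(z)+O(z^{p+1}).
\]
\end{thm}
The first equation only defines $\alpha$. Thus order and stage order $p$ are equivalent to
\begin{equation}\label{eq:order}
 \big((e^zI-V)(I-zA)-zB\big)e^{\bc z}=O(z^{p+1}).
\end{equation}

\subsection{Transfer data}
\begin{df}[Transfer datum, apparent pole]\normalfont
Let $\phi\in\R[\![z]\!]^s$ and $b\in\R^s$, and let $A,C$ be real $s\times s$ matrices. Put
\[
 Z(w)=A+\frac Cw+\frac{\phi(0)b^T}{w-1}.
\]
We call $(\phi,Z)$ a {\em transfer datum of order $p$} if, for some $\kappa\in\R$,
\begin{equation}\label{eq:datum}
 (I-zZ(e^z))\phi(z)=\kappa z^p\phi(0)+O(z^{p+1}).
\end{equation}
The pole $w=0$ is called {\em apparent} if all coefficients of the characteristic polynomial of $Z(w)$ are regular at $w=0$.
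\end{df}
Since $zZ(e^z)$ is regular at $z=0$, condition \eqref{eq:datum} depends only on $\phi$ modulo $z^{p+1}$.

\begin{prop}\label{prop:realize}
Let $(\phi,Z)$ be a transfer datum of order $p$, and let $\bc$ have distinct entries. Assume the following.
\begin{enumerate}
\item $A$ is lower triangular with constant diagonal $\lambda$.
\item $P\phi=e^{\bc z}+O(z^{p+1})$ for an invertible lower triangular real matrix $P$.
\item There is $v\in\R^s$ with $v^TC=0$ and $v^T\phi(0)=1$.
\item The pole $w=0$ is apparent.
\end{enumerate}
Then there is a DIMSIM with abscissae $\bc$, diagonal $\lambda$, order and stage order $p$, and Runge--Kutta stability. Its stability function satisfies $R(z)=e^z+O(z^{p+1})$ and
\begin{equation}\label{eq:R}
 (w-1)\det(I-zZ(w))=(1-\lambda z)^s(w-R(z)).
\end{equation}
\end{prop}
\begin{proof}
After replacing $(\phi,Z)$ by $(P\phi,PZP^{-1})$, we may assume $\phi=e^{\bc z}$, so that $\phi(0)=\one$. Put $V=\one v^T$ and $B=C+\one b^T$. Since $VC=0$ and $V\one=\one$, we have $(wI-V)(Z(w)-A)=B$. Therefore
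\begin{equation}\label{eq:factor}
 (wI-V)(I-zZ(w))=(wI-V)(I-zA)-zB=(wI-M(z))(I-zA).
\end{equation}
As $(e^zI-V)\one=O(z)$, condition \eqref{eq:datum} implies \eqref{eq:order}. Taking determinants in \eqref{eq:factor}, we get
\[
 w^{s-1}(w-1)\det(I-zZ(w))=(1-\lambda z)^s\det(wI-M(z)).
\]
By assumption 4, the polynomial $\det(wI-M(z))$ is divisible by $w^{s-1}$. This gives Runge--Kutta stability and \eqref{eq:R}.

Finally, \eqref{eq:order} says that $(e^zI-M(z))(I-zA)e^{\bc z}=O(z^{p+1})$. Multiplying by the adjugate of $e^zI-M(z)$ gives $\det(e^zI-M(z))=O(z^{p+1})$, that is, $R(z)=e^z+O(z^{p+1})$.
\end{proof}

\subsection{Divided differences of exponentials}
\begin{df}[Newton vector]\normalfont
For any $\bc\in\R^s$, let $\phi^{\bc}$ be the vector with entries
\[
 \phi^{\bc}_k(z)=\sum_{j\ge0}\frac{k!}{(k+j)!}\,\mathrm h_j(c_0,\ldots,c_k)\,z^{k+j},
\]
where $\mathrm h_j$ is the complete homogeneous symmetric polynomial of degree $j$.
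\end{df}
This entry is $k!$ times the divided difference of $c\mapsto e^{cz}$ at $c_0,\ldots,c_k$. Hence $\phi^{\bc}$ satisfies assumption 2 of Proposition \ref{prop:realize} whenever the $c_i$ are distinct. For every $\bc$ we have $\phi^{\bc}(0)=\be_0$ and
\begin{equation}\label{eq:newton}
 \phi^{\bc}_k=z^k+m_kz^{k+1}+(\text{terms of degree}\ge2\text{ in }\bc),\qquad
 m_k:=\frac{c_0+\cdots+c_k}{k+1}.
\end{equation}

\section{Methods with prescribed stability functions}
In this section we prove Theorem \ref{thm:intro2}. The later sections do not depend on it.

\subsection{A gauge transformation}
\begin{thm}\label{thm:prescribed}
Let $p\ge1$, $s\ge2p+2$ and $\lambda\ge0$. Let $R=N/(1-\lambda z)^s=e^z+O(z^{p+1})$ with $N\in\R[z]$ and $\deg N\le s$. For any $\bc\in\R^s$ with distinct entries, there is a DIMSIM with abscissae $\bc$, diagonal $\lambda$, order and stage order $p$, Runge--Kutta stability and stability function $R$.
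\end{thm}
\begin{proof}
Put $A=\lambda I+J$ and $\psi_k=z^k/(1-\lambda z)^{k+1}$, so that $(I-zA)\psi=\be_0$. The polynomials $(1-\lambda z)^s\psi_k$ form a basis of the polynomials of degree less than $s$. Thus $R=1+zb^T\psi$ for some $b\in\R^s$. The function $Z_0(w)=A+\be_0b^T/(w-1)$ satisfies
\begin{equation}\label{eq:onestep}
 (I-zZ_0(e^z))\psi=\frac{e^z-R(z)}{e^z-1}\,\be_0,\qquad
 \det(I-zZ_0(w))=(1-\lambda z)^s\,\frac{w-R(z)}{w-1}.
\end{equation}

Put $S=J-\be_0b^T$ and $\bk_i=S^i(\be_0+\be_{p+1})$ for $0\le i\le p$. By induction,
\[
 \bk_i\in\be_{p+1+i}+\be_i+\mathrm{span}(\be_0,\ldots,\be_{i-1}).
\]
Hence $\be_0,\ldots,\be_p,\bk_0,\ldots,\bk_p$ are linearly independent, and $K=\mathrm{span}(\bk_0,\ldots,\bk_{p-1})$ projects isomorphically onto the first $p$ coordinates.

Let $X\colon\R^s\to K$ be a linear map which kills $\be_0,\bk_0,\ldots,\bk_p$. The vectors $X\be_1,\ldots,X\be_p\in K$ are at our disposal. Since $Z_0(w)=\lambda I+S+\frac{w}{w-1}\be_0b^T$, we have $X^2=0$ and $XZ_0(w)X=0$. Therefore
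\[
 Z(w):=\Big(I+\frac Xw\Big)Z_0(w)\Big(I+\frac Xw\Big)^{-1}
 =A+\frac{[X,S]}{w}+\frac{\be_0b^T(I-X)}{w-1}.
\]
Put $\phi=(I+e^{-z}X)\psi$. By \eqref{eq:onestep} and $X\be_0=0$, the pair $(\phi,Z)$ is a transfer datum of order $p$ with $\phi(0)=\be_0$, and its pole $w=0$ is apparent. The image of $[X,S]$ lies in $\mathrm{span}(\bk_0,\ldots,\bk_p)$, which does not contain $\be_0$. Thus assumptions 1, 3 and 4 of Proposition \ref{prop:realize} hold.

Now we work modulo $z^{p+1}$, where $X\psi\equiv\sum_{j=1}^p\psi_jX\be_j$. The series $e^{-z}\psi_1,\ldots,e^{-z}\psi_p$ span all series without constant term. Hence we can choose $X$ so that $\phi_k\equiv\phi^{\bc}_k$ for $k<p$. We also have $\phi_p=\psi_p\equiv z^p\equiv\phi_p^{\bc}$. For $k>p$ we have $\phi^{\bc}_k\equiv0$, and $\phi_k$ is congruent to a linear combination of $\phi_0,\ldots,\phi_p$. So $\phi^{\bc}\equiv P'\phi$ for a lower unitriangular matrix $P'$, which gives assumption 2. The stability function is $R$ by \eqref{eq:R} and \eqref{eq:onestep}.
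\end{proof}

\subsection{$L$-stable methods}
A method with Runge--Kutta stability is {\em $L$-stable} if $|R(z)|\le1$ for $\mathrm{Re}\,z\le0$ and $R(\infty)=0$.

\begin{cor}\label{cor:L}
Let $p\ge1$ and $\lambda>0$. For all sufficiently large $s$ and all distinct real abscissae, there is an $L$-stable $s$-stage DIMSIM with diagonal $\lambda$, order and stage order $p$, and Runge--Kutta stability.
\end{cor}
\begin{proof}
Take $n$ with $2n>p$, and let $R_0=N_0/D_0=e^z+O(z^{2n})$ be the Pad\'e approximant with $\deg N_0=n-1$ and $\deg D_0=n$. Its poles lie in $\mathrm{Re}\,z>0$ by Ehle \cite{Eh}. For real $y$, the polynomial $|D_0(iy)|^2-|N_0(iy)|^2$ has degree $2n$ and positive leading coefficient, and it is $O(y^{2n})$. So it is a positive multiple of $y^{2n}$.

In the coordinate $\zeta=(1+\lambda z)/(1-\lambda z)$, the function $R_0$ is therefore holomorphic near the closed unit disc and vanishes at $\zeta=-1$. On the unit circle it satisfies $1-|R_0|\ge\delta|\zeta-1|^{2n}$ for some $\delta>0$. By Hermite interpolation we can write
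\[
 R_0=g_0(\zeta)+(\zeta+1)(\zeta-1)^{2n}g(\zeta),
\]
where $g_0$ is a real polynomial and $g$ is holomorphic near the closed disc. Replace $g$ by a Taylor polynomial which differs from it by at most $\delta/2$ on the disc.

The result $R$ is a real polynomial in $\zeta$. It is bounded by $1$ on the circle, hence on the disc, and it vanishes at $\zeta=-1$. Moreover $R=e^z+O(z^{2n})$. Theorem \ref{thm:prescribed} applies to $R$ for all $s\ge\max(2p+2,\deg_\zeta R)$.
\end{proof}

\section{Unfolding of the Taylor method}\label{sec:unfold}
From now on the order equals the number of stages $s\ge3$. In this section we construct a family of transfer data through the Taylor method, and compute the first variation of the residue $C$.

\subsection{A family of transfer data}
Let $\mathbb B$ be the real vector space of tuples $\xi=(\bc,\lambda,N,\beta)$, where $\bc\in\R^s$ with $c_0=0$, $\lambda\in\R$, $N$ is a strictly lower triangular matrix, and $\beta\in\R^s$. Let $\mathbb B_0\subset\mathbb B$ be the hyperplane $\lambda=0$.

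\begin{df}[Unfolding of the Taylor method]\normalfont
For $\xi\in\mathbb B$, put $\phi=\phi^{\bc}$ and $A=J+\lambda I+N$. Let the $0$-th row of $C$ be $\beta^T$. Define the other rows of $C$, and the vector $b$, by the following congruences modulo $z^s$:
\begin{align}
 (C\phi)_k&\equiv e^z\big(z^{-1}\phi_k-(A\phi)_k\big)\qquad(1\le k\le s-1),\label{eq:defC}\\
 b^T\phi&\equiv\frac{e^z-1}{z}\big(\phi_0-z(A\phi)_0-ze^{-z}(C\phi)_0\big).\label{eq:defb}
\end{align}
We put $Z_\xi(w)=A+C/w+\be_0b^T/(w-1)$.
\end{df}
Modulo $z^s$, the $\phi_k$ are related to the monomials by a unitriangular matrix. Hence $C$ and $b$ are well defined and depend polynomially on $\xi$. By \eqref{eq:defC}, the entries of $(I-zZ_\xi(e^z))\phi$ with $k\ge1$ are $O(z^{s+1})$. By \eqref{eq:defb}, the $0$-th entry is $O(z^s)$. Thus $(\phi^{\bc},Z_\xi)$ is a transfer datum of order $s$ for every $\xi$. At $\xi=0$ we have
\[
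 \phi_k=z^k,\qquad A=J,\qquad C=0,\qquad b^T\phi=(E_s-1)/z.
\]

\subsection{First variation of the residue}
For a real polynomial $q$ of degree $n$, we represent the elements of $\R[z]/(q)$ by polynomials of degree less than $n$. Degrees and coefficients refer to these representatives. An element of the ring also denotes the operator of multiplication by it.

\begin{df}[The space $\mathcal L(q)$]\normalfont
Let $\mathcal L(q)$ be the space of $\R$-linear operators $L$ on $\R[z]/(q)$ such that
\[
 \deg L(z^k)\le k\qquad(1\le k\le n-1).
\]
There is no condition on $L(1)$, so $\dim\mathcal L(q)=(n^2+3n-2)/2$. For $1\le k\le n-1$, let $d_k(L)$ be the coefficient of $z^k$ in $L(z^k)$. The {\em abscissae of $L$} are defined by
\begin{equation}\label{eq:absc}
 c_0=0,\qquad c_k=\frac{c_0+\cdots+c_{k-1}}{k}+(k+1)d_k(L).
\end{equation}
\end{df}
With the means $m_k$ of \eqref{eq:newton}, the recursion \eqref{eq:absc} says that $d_k(L)=m_k-m_{k-1}$.

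Put $\mathcal R=\R[z]/(E_s)$. To a matrix $X$ we attach the operator $\mathsf X$ on $\mathcal R$ given by $\mathsf X(z^k)=\sum_jX_{kj}z^j$. It is the transpose of $X$, so it has the same characteristic polynomial. In this way we obtain $\mathsf Z_\xi(w)$ and its residue $\mathsf C(\xi)$ at $w=0$. Assumption 3 of Proposition \ref{prop:realize} then reads:
\begin{equation}\label{eq:kernel}
 \ker\mathsf C(\xi)\text{ contains a polynomial with nonzero constant term.}
\end{equation}

\begin{prop}\label{prop:variation}
\begin{enumerate}
\item For $\xi=0$, the function $\mathsf Z_0(w)$ is regular at $w=0$, and $\mathsf Z_0(0)=z^{-1}$.
\item The differential of $\mathsf C$ at $0$ is $\xi\mapsto-\frac{1}{s!}z^sL_\xi$, where $\xi\mapsto L_\xi$ is a linear map from $\mathbb B$ to $\mathcal L(E_s)$.
\item This map restricts to an isomorphism $\mathbb B_0\to\mathcal L(E_s)$. For $\xi\in\mathbb B_0$, the abscissae of $L_\xi$ are the component $\bc$ of $\xi$.
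\end{enumerate}
\end{prop}
\begin{proof}
The operator attached to $J-\be_0b^T$ sends $z^k$ to $z^{k-1}$ for $k\ge1$. It sends $1$ to the polynomial $(1-E_s)/z$, which represents $z^{-1}$. This proves 1.

For a polynomial $g$, let $T(g)$ be the Taylor polynomial of $e^zg$ of degree less than $s$. Let $\dot{\mathsf C}$ be the derivative of $\mathsf C$ at $0$ in the direction $\xi$. Since $C=0$ at the origin, differentiating \eqref{eq:defC} with the help of \eqref{eq:newton} gives
\[
 \dot{\mathsf C}(z^k)=T\Big((m_k-m_{k-1}-\lambda)z^k-\sum_{j<k}N_{kj}z^j\Big)\quad(k\ge1),\qquad
 \dot{\mathsf C}(1)=\sum_j\beta_jz^j .
\]
In $\mathcal R$ we have, for $0\le j\le s-1$,
\[
 T(z^j)=z^j(E_{s-1-j}-E_s)=-z^s\sum_{i=0}^j\frac{z^i}{(s-j+i)!}
 =-\frac{z^s}{s!}\,(z^j+\text{lower terms}).
\]
Hence $L_\xi=-s!\,z^{-s}\dot{\mathsf C}$ lies in $\mathcal L(E_s)$, and $d_k(L_\xi)=m_k-m_{k-1}-\lambda$. For $\lambda=0$, the numbers $d_k$ correspond bijectively to $\bc$. Once $\bc$ is fixed, the lower terms of $L_\xi(z^k)$ correspond bijectively to the $k$-th row of $N$, and $L_\xi(1)$ corresponds bijectively to $\beta$.
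\end{proof}

\section{Triangular forms along a factorization of $E_s$}\label{sec:triangular}
In this section we reduce the condition for an apparent pole to a condition on a single small block.

The roots of $E_s$ are nonzero and simple, since $E_s-E_s'=z^s/s!$. The same identity, evaluated at a minimum point, shows that $E_s$ has no real root when $s$ is even. Put
\[
 n=1\ \text{ if $s$ is odd},\qquad n=4\ \text{ if $s$ is even}.
\]
Fix a factorization $s!\,E_s=q_1q_2\cdots q_r$ into monic real polynomials, with $\deg q_1=n$ and $\deg q_j=2$ for $j\ge2$. Put $\omega_j=q_1\cdots q_j$ and $n_j=\deg\omega_j$. By the Chinese remainder theorem,
\[
 \mathcal R=\mathcal R_1\oplus\cdots\oplus\mathcal R_r,\qquad \mathcal R_j\cong\R[z]/(q_j),\qquad
 \mathcal I_j:=(\omega_j)=\mathcal R_{j+1}\oplus\cdots\oplus\mathcal R_r.
\]
Let $\mathfrak p$ be the algebra of operators which preserve all the ideals $\mathcal I_j$. Let $\mathfrak n$ be the space of operators which map each $\mathcal R_j$ into $\bigoplus_{i<j}\mathcal R_i$. Then $\End\,\mathcal R=\mathfrak n\oplus\mathfrak p$. We denote the first diagonal block of an operator $L$ by $\overline L\in\End\,\mathcal R_1$, and we consider the block projection
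\[
 \pi\colon\End\,\mathcal R\longrightarrow\mathfrak n\oplus\bigoplus_{j\ge2}\End\,\mathcal R_j.
\]
Thus $\pi(L)=0$ if and only if $L(\mathcal I_{j-1})\subset\mathcal I_j$ for all $j\ge2$.

\subsection{The linear problem}
\begin{prop}\label{prop:linear}
The restriction of $\pi$ to $\mathcal L(E_s)$ is surjective. Its kernel $\mathcal K$ has the following properties.
\begin{enumerate}
\item For $L\in\mathcal K$ we have $\overline L\in\mathcal L(q_1)$, and $d_k(L)=d_k(\overline L)$ for $1\le k<n$. Moreover $d_{n_j+1}(L)=0$ for $1\le j<r$.
\item The map $\mathcal K\to\mathcal L(q_1)\oplus\R^{r-1}$ given by $L\mapsto(\overline L,d_{n_1}(L),\ldots,d_{n_{r-1}}(L))$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
We shall use the fact that an element of $\mathcal I_j$ of degree less than $n_j$ is zero.

Let $L\in\mathcal K$. Then $\overline L$ is the operator induced on $\mathcal R/\mathcal I_1$. For $1\le k<n$, the polynomial $L(z^k)$ is already reduced modulo $q_1$. This proves the assertions on $\overline L$. For $1\le j<r$, the polynomial $z\omega_j$ is monic of degree $n_j+1$ and has no constant term. Hence $L(z\omega_j)$ has degree at most $n_j+1$, and its coefficient of $z^{n_j+1}$ is $d_{n_j+1}(L)$. Since it lies in $\mathcal I_{j+1}$, it vanishes. This proves 1.

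Next suppose that $L\in\mathcal K$ has $\overline L=0$ and $d_{n_j}(L)=0$ for all $j<r$. We show by induction that $L(\mathcal R)\subset\mathcal I_j$. This is true for $j=1$. Suppose that it is true for some $j<r$. For $1\le k\le n_j$, the element $L(z^k)\in\mathcal I_j$ has degree less than $n_j$, so it is zero. Therefore
\[
 \omega_j(0)L(1)=L(\omega_j)\in\mathcal I_{j+1},
\]
and $\omega_j(0)\ne0$ gives $L(1)\in\mathcal I_{j+1}$. Since $1,z,\ldots,z^{n_j-1}$ and $\mathcal I_j$ span $\mathcal R$, we obtain $L(\mathcal R)\subset\mathcal I_{j+1}$. As $\mathcal I_r=0$, the map in 2 is injective.

Finally, $s-n=2(r-1)$, so the target of $\pi$ has dimension $(s^2-n^2)/2+(s-n)$. We have
\[
 \frac{s^2+3s-2}{2}-\Big(\frac{s^2-n^2}{2}+s-n\Big)=\frac{n^2+3n-2}{2}+(r-1).
\]
The left side is a lower bound for $\dim\mathcal K$, with equality exactly when $\pi|_{\mathcal L(E_s)}$ is surjective. By the injectivity just proved, the right side is an upper bound. Both remaining assertions follow.
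\end{proof}

\subsection{Triangular form in the family}
\begin{prop}\label{prop:normal}
There are an open disc $\mathbb D$ about $w=0$, a neighborhood of $0\in\mathbb B$, and invertible operators $G_\xi(w)$ on $\mathcal R\otimes\mathbb C$ with the following properties. They are holomorphic in $w\in\mathbb D$, real for real $w$, and analytic in $\xi$. Moreover $G_0(0)=1$ and
\[
 G_\xi(w)^{-1}\,\mathsf Z_\xi(w)\,G_\xi(w)=\frac{\Gamma(\xi)}{w}+H_\xi(w),
\]
where $H_\xi$ is holomorphic and has its Taylor coefficients in $\mathfrak p$. We have $H_0(0)=z^{-1}$ and $\Gamma(0)=0$, and the maps $\Gamma$ and $\mathsf C$ have the same differential at $0$.
\end{prop}
\begin{proof}
The operator $\mathsf Z_0(0)=z^{-1}$ is block diagonal, and its blocks have disjoint spectra. By the implicit function theorem, there is a convergent real power series $G(w)$ with $G(0)=1$ such that $\Lambda(w)=G^{-1}\mathsf Z_0G$ is block diagonal. For small $w$, the map $\mathrm{ad}\,\Lambda(w)$ is invertible on $\mathfrak n\otimes\mathbb C$.

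Let $\mathcal A$ be the Banach algebra of real power series $\sum a_iw^i$ with norm $\sum|a_i|\varrho^i$. Choose $0<\varrho<1$ so small that $G^{\pm1}$, $\Lambda$ and $(\mathrm{ad}\,\Lambda|_{\mathfrak n})^{-1}$ have entries in $\mathcal A$. For $X\in\mathfrak n\otimes\mathcal A$, write
\[
 (1+X)^{-1}G^{-1}\mathsf Z_\xi G(1+X)=\frac{\Gamma(\xi,X)}{w}+H(\xi,X),
\]
with $\Gamma(\xi,X)\in\End\,\mathcal R$ and $H(\xi,X)\in\End\,\mathcal R\otimes\mathcal A$. Since $X$ is nilpotent and the map $g\mapsto(g-g(0))/w$ is bounded on $\mathcal A$, both terms are continuous polynomial functions of $(\xi,X)$.

The $\mathfrak n$-component of $H(\xi,X)$ vanishes at $(0,0)$. Its partial derivative in $X$ at this point is the isomorphism $X\mapsto[\Lambda,X]$ of $\mathfrak n\otimes\mathcal A$. The analytic implicit function theorem in Banach spaces gives $X_\xi$, with $X_0=0$, for which this component vanishes. Put $G_\xi=G(1+X_\xi)$. The last assertions follow from $\Gamma(\xi)=G_\xi(0)^{-1}\mathsf C(\xi)G_\xi(0)$ and $\mathsf C(0)=0$.
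\end{proof}

If $\pi(\Gamma(\xi))=0$, then $\Gamma(\xi)/w+H_\xi(w)$ is block triangular, and all its diagonal blocks except the first are regular at $w=0$. It remains to treat the first block.

\section{Admissible operators on the first block}\label{sec:quartic}
For $X\in\End\,\mathcal R_1$ and $1\le i\le j\le n$, let $F_{ij}(X)$ be the coefficient of $t^i$ in $\tr\,(z^{-1}+tX)^j$. It is homogeneous of degree $i$ in $X$. Put $F=(F_{ij})$. Then $F(X)=0$ if and only if the characteristic polynomial of $z^{-1}+tX$ does not depend on $t$.

\begin{df}[Admissible operator]\normalfont
An operator $L_*\in\mathcal L(q_1)$ is {\em admissible} if the following hold.
\begin{enumerate}
\item $F(z^sL_*)=0$.
\item The map $\mathcal L(q_1)\ni L\mapsto F(z^sL)\in\R^{n(n+1)/2}$ is a submersion at $L_*$.
\item The abscissae of $L_*$ are distinct.
\end{enumerate}
\end{df}

The purpose of this section is to prove the following.

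\begin{prop}\label{prop:admissible}
An admissible operator exists. For $s=4$, it can be chosen so that its kernel is spanned by a polynomial with nonzero constant term.
\end{prop}

For $n=1$ the zero operator is admissible. In the rest of this section we therefore assume that $s$ is even, and we write $q_1=g_1g_2$ with monic irreducible real quadratics $g_1,g_2$.

\subsection{Two lemmas}
For $f\in\mathcal R_1=\R[z]/(q_1)$, let $\langle f\rangle$ be the coefficient of $z^3$ in $f$. It equals the third divided difference of $f$ at the roots of $q_1$. For $1\le i\le 3$ we have
\begin{equation}\label{eq:degree}
 \deg f\le3-i\iff\langle z^jf\rangle=0\text{ for }0\le j<i,
\end{equation}
and in this case $\langle z^if\rangle$ is the coefficient of $z^{3-i}$ in $f$.

\begin{lem}\label{lem:schur}
We have $\langle z^s\rangle\ne0$ and $\langle z^{-s}\rangle\ne0$.
\end{lem}
\begin{proof}
By a theorem of Schur \cite{Sc} (see also \cite{Co}), the Galois group of $E_s$ over $\mathbb Q$ contains the alternating group on the roots. It is therefore transitive on sets of four roots. Suppose that the third divided difference of $z^{\pm s}$ vanishes on one such set. Then it vanishes on all of them. Consequently $z^{\pm s}$ agrees at all roots of $E_s$ with a single polynomial $g$ of degree at most $2$.

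For $z^s$ this is impossible, since $z^s\equiv-s!\,E_{s-1}$ modulo $E_s$, and $s-1\ge3$. For $z^{-s}$ it gives $1-z^sg=E_sg_0$ with $\deg g_0\le2$. Then $g_0\equiv e^{-z}$ modulo $z^s$, which is impossible for $s\ge4$.
\end{proof}

The $F_{ij}$ are Mishchenko--Fomenko polynomials \cite{MF}, and the next lemma is a case of Bolsinov's criterion \cite{Bo}. We include a proof. Recall that a matrix is called {\em regular} if its minimal and characteristic polynomials coincide.

\begin{lem}\label{lem:MF}
If $F(X)=0$ and $X$ has rank $3$, then $F\colon\End\,\mathcal R_1\to\R^{10}$ is a submersion at $X$.
\end{lem}
\begin{proof}
We may work over $\mathbb C$. For every $t$, the operator $z^{-1}+tX$ has four distinct eigenvalues, and $X$ is nilpotent of rank $3$. Thus $\Xi=t_0z^{-1}+t_1X$ is regular at each point $(t_0:t_1)$ of $\mathbb P^1$, and its centralizer has the basis $1,\Xi,\Xi^2,\Xi^3$. This gives an exact sequence of vector bundles
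\[
 0\to\bigoplus_{j=0}^3\mathcal O(-j)\to\mathfrak{gl}_4\otimes\mathcal O\xrightarrow{\ \mathrm{ad}\,\Xi\ }\mathcal E\to0,
\]
where $\mathcal E$ is a subbundle of $\mathfrak{gl}_4\otimes\mathcal O(1)$. All line bundle summands of $\mathcal E$ have degree at most $1$, so $H^1(\mathbb P^1,\mathcal E^*)=0$. Dualizing, we see that
\[
 \dot X\longmapsto\big(\tr(\dot X\,\Xi^j)\big)_{0\le j\le3}\in\bigoplus_{j=0}^3H^0(\mathbb P^1,\mathcal O(j))
\]
is surjective. The differential of $F_{ij}$ at $X$ sends $\dot X$ to $j$ times the coefficient of $t^{i-1}$ in $\tr(\dot X(z^{-1}+tX)^{j-1})$. The lemma follows.
\end{proof}

\subsection{An isospectral family}
For $f\in\mathcal R_1$, put $\mu(f)=\langle z^{-s-1}f\rangle$. Let $a$ be a real number, to be chosen later, and put
\[
 \ell(f)=\mu((z-a)f),\qquad \chi=g_2(z)\,\frac{g_1(z)-g_1(a)}{z-a}.
\]
The polynomial $\chi$ is monic of degree $3$, and $(z-a)\chi=-g_1(a)g_2$ in $\mathcal R_1$. Hence
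\begin{equation}\label{eq:chi}
 \langle\chi\rangle=1,\qquad\langle z\chi\rangle=a.
\end{equation}
For $\tau\in\R$ and a unit $u\in\mathcal R_1$, we define the operators
\[
 L_\tau(f)=\ell(f)\,z-\ell(zf)+\tau\,\mu(g_1f)\,\chi,\qquad L_{u,\tau}=u\circ L_\tau\circ u^{-1}.
\]

\begin{lem}\label{lem:family}
We have $F(z^sL_{u,\tau})=0$. If $\tau\ne0$, then $L_{u,\tau}$ has rank $3$, and its kernel is spanned by $uz^{s+1}$.
\end{lem}
\begin{proof}
Since $u$ commutes with $z$, we may assume $u=1$. Put $D=z^{-1}$ and
\[
 Q(f)=\ell(zf)\,z^{s+1},\qquad U(f)=\tau\,\mu(g_1f)\,z^s\chi,
\]
so that $z^sL_\tau=[Q,D]+U$. The functional $\langle\,\cdot\,\rangle$ kills polynomials of degree at most $2$. Together with \eqref{eq:chi}, this gives
\[
 \ell(z^{s+2})=\ell(z^{s+1})=\mu(g_1z^{s+1})=\ell(z^{s+1}\chi)=0 .
\]
Hence $Q^2=QDQ=UQ=QU=0$, and therefore
\[
 D+tz^sL_\tau=(1+tQ)(D+tU)(1+tQ)^{-1}.
\]
The ideal $(g_2)$ is invariant under $D$, contains the image of $U$, and is killed by $U$. Thus $D+tU$ has the same characteristic polynomial as $D$. This proves the first assertion.

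The polynomials $1,z,\chi$ are linearly independent. So are $z-a$, $z(z-a)$ and $g_1$, because $g_1(a)\ne0$. Since the pairing $(f,g)\mapsto\mu(fg)$ is nondegenerate, $L_\tau$ has rank $3$ for $\tau\ne0$. The identities above show that it kills $z^{s+1}$.
\end{proof}

\subsection{A proof of Proposition \ref{prop:admissible}}
\begin{proof}[Proof of Proposition \ref{prop:admissible}]
\underline{Step 1}. We choose $a$. Put $\mu_j=\mu(z^j)$ and
\[
 \Delta=\det\begin{pmatrix}\mu_1&\mu_2&\mu_3\\ \mu_2&\mu_3&\mu_4\\ \mu_3&\mu_4&\mu_5\end{pmatrix},\qquad
 \Pi(z)=\det\begin{pmatrix}\mu_1&\mu_2&\mu_3\\ \mu_2&\mu_3&\mu_4\\ 1&z&z^2\end{pmatrix}.
\]
By Lemma \ref{lem:schur} we have $\mu_1\ne0$. We also have $\Delta\ne0$. Otherwise some nonzero $f$ of degree at most $2$ would satisfy $\langle z^jz^{-s}f\rangle=0$ for $j=0,1,2$. By \eqref{eq:degree}, $z^{-s}f$ would be a nonzero constant, contrary to $\langle z^s\rangle\ne0$.

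Consequently $\Pi$ spans the space of polynomials $f$ of degree at most $2$ with $\mu(zf)=\mu(z^2f)=0$, and $\mu(z^3\Pi)=\Delta$. Put $W=g_1'\Pi-g_1\Pi'$. We claim that the polynomial
\[
 \Omega=W\Pi-2\Delta\,g_1\cdot(\mu_2-\mu_1z)
\]
is not zero. If it were, the irreducible polynomial $g_1$ would divide $g_1'\Pi^2$. Then $\Pi$ would be a constant multiple of $g_1$, so $W=0$, and hence $\Delta\mu_1=0$. This is a contradiction.

Choose $a\in\R$ at which $\Omega$, $\Pi$ and $\mu_2-\mu_1z$ are all nonzero. With $\ell_j=\ell(z^j)=\mu_{j+1}-a\mu_j$, we then have
\[
 \ell_1\ne0,\qquad \ell_1\ell_3-\ell_2^2=\Pi(a)\ne0 .
\]

\noindent\underline{Step 2}. We intersect the family with $\mathcal L(q_1)$. By \eqref{eq:degree}, this space is the kernel of the linear map
\[
 \Theta(L)=\big(\langle L(z)\rangle,\ \langle L(z^2)\rangle,\ \langle zL(z)\rangle\big).
\]
On it we have $d_2(L)=\langle zL(z^2)\rangle$ and $d_3(L)=\langle L(z^3)\rangle$. The operator $L_{1,0}$ takes its values in polynomials of degree at most $1$. It therefore lies in $\mathcal L(q_1)$, and it has $(d_1,d_2,d_3)=(\ell_1,0,0)$.

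Let $\dot L$ be the derivative of $L_{u,\tau}$ at $(1,0)$ in the direction $(\eta,\dot\tau)$. Thus
\[
 \dot L(f)=\eta L_{1,0}(f)-L_{1,0}(\eta f)+\dot\tau\,\mu(g_1f)\chi .
\]
The numbers $\eta_i=\langle z^i\eta\rangle$ for $i=0,1,2$ are coordinates on $\mathcal R_1$ modulo constants. Using \eqref{eq:chi}, we find for $i=0,1$ that
\[
 \langle z^i\dot L(z^j)\rangle=\mu(z^jP_i),\qquad P_i:=(z-a)(\eta_{i+1}-\eta_iz)+\dot\tau a^ig_1 .
\]
Hence $\Theta(\dot L)=0$ means
\begin{equation}\label{eq:tangent}
 \mu(zP_0)=\mu(z^2P_0)=\mu(zP_1)=0 .
\end{equation}
Since $P_0(a)=\dot\tau g_1(a)$, the first two equations say that $P_0=\dot\tau\,g_1(a)\,\Pi/\Pi(a)$. For $\dot\tau=0$ this gives $\eta_0=\eta_1=0$. The third equation then gives $\eta_2\ell_1=0$, so $\eta_2=0$.

Thus $u\mapsto\Theta(L_{u,0})$ is a submersion at $u=1$. By the implicit function theorem, there is an analytic curve $u(\tau)$ with $u(0)=1$ such that $L(\tau):=L_{u(\tau),\tau}$ lies in $\mathcal L(q_1)$.

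\medskip\noindent\underline{Step 3}. We compute the abscissae of $L(\tau)$ to first order. The tangent vector of the curve satisfies \eqref{eq:tangent} with $\dot\tau=1$. Therefore
\[
 \dot d_3=\mu(z^3P_0)=\frac{\Delta\,g_1(a)}{\Pi(a)}.
\]
Write $P_1-aP_0=(z-a)(\theta_0+\theta_1z)$. Then
\[
 \theta_1=a\eta_0-\eta_1=g_1'(a)-P_0'(a)=\frac{W(a)}{\Pi(a)},
\]
and \eqref{eq:tangent} gives $\theta_0\ell_1+\theta_1\ell_2=0$. Hence
\[
 \dot d_2=\mu(z^2P_1)=\theta_0\ell_2+\theta_1\ell_3=\theta_1\,\frac{\ell_1\ell_3-\ell_2^2}{\ell_1}=\frac{W(a)}{\ell_1}.
\]
It follows that $\dot d_2-2\dot d_3=\Omega(a)/(\ell_1\Pi(a))\ne0$. By \eqref{eq:absc}, the abscissae of $L(\tau)$ are
\[
 0,\qquad 2d_1,\qquad d_1+3d_2,\qquad d_1+d_2+4d_3 .
\]
At $\tau=0$ they equal $0,2\ell_1,\ell_1,\ell_1$. The difference of the last two is $2(d_2-2d_3)$, which has a nonzero derivative at $\tau=0$. So the abscissae are distinct for small $\tau\ne0$.

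\medskip\noindent\underline{Step 4}. Fix a small $\tau\ne0$ and put $L_*=L(\tau)$. By Lemmas \ref{lem:family} and \ref{lem:MF}, the map $L\mapsto F(z^sL)$ on $\End\,\mathcal R_1$ vanishes at $L_*$ and is a submersion there. The kernel of its differential contains the tangent vectors to the family $L_{u,\tau}$. By Step 2 and continuity, $\Theta$ maps these vectors onto $\R^3$. Hence this kernel and $\mathcal L(q_1)=\ker\Theta$ together span $\End\,\mathcal R_1$, and the differential is still surjective on $\mathcal L(q_1)$. Thus $L_*$ is admissible.

For $s=4$ we have $z^5=4z^3+24z^2+72z+96$ in $\mathcal R_1=\mathcal R$. So the generator $u(\tau)z^5$ of $\ker L_*$ has nonzero constant term for small $\tau$.
\end{proof}

\section{Deformation of the Taylor method into DIMSIMs}
We now combine the results of Sections \ref{sec:unfold}, \ref{sec:triangular} and \ref{sec:quartic} to prove the main theorem. We first select the direction in which the abscissae are separated.

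\begin{lem}\label{lem:direction}
There is $\xi_*\in\mathbb B_0$ with the following properties.
\begin{enumerate}
\item The component $\bc$ of $\xi_*$ has distinct entries.
\item The map $\xi\mapsto\big(\pi(z^sL_\xi),F(z^s\overline{L_\xi})\big)$ on $\mathbb B_0$ vanishes at $\xi_*$ and is a submersion there.
\item If $s=4$, then $\ker L_{\xi_*}$ is spanned by a polynomial with nonzero constant term.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L_*$ be as in Proposition \ref{prop:admissible}, and consider the operators $L\in\mathcal K$ with $\overline L=L_*$. By Proposition \ref{prop:linear} and \eqref{eq:absc}, their abscissae are described as follows. The numbers $c_0,\ldots,c_{n-1}$ are the abscissae of $L_*$, and so they are distinct. For $1\le j<r$, the number $c_{n_j}$ is arbitrary, and $c_{n_j+1}$ is the mean of $c_0,\ldots,c_{n_j}$.

Choose the $c_{n_j}$ successively so large that $\max_{k<n_j}c_k<c_{n_j+1}<c_{n_j}$. Let $\xi_*$ correspond to the resulting operator under Proposition \ref{prop:variation}. Then 1 and 3 hold.

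The operator $z^s$ is invertible and block diagonal. Hence, by Proposition \ref{prop:linear}, the linear map $L\mapsto\pi(z^sL)$ on $\mathcal L(E_s)$ is surjective with kernel $\mathcal K$. Since $\mathcal K$ maps onto $\mathcal L(q_1)$ and $L_*$ is admissible, we obtain 2.
\end{proof}

\begin{thm}\label{thm:main}
For every $s\ge3$ there is $\lambda_0>0$ such that, for each $0\le\lambda<\lambda_0$, there exists a real $s$-stage DIMSIM with diagonal $\lambda$, distinct abscissae in $[0,1]$, order and stage order $s$, and Runge--Kutta stability. For $\lambda=0$ its stability function is $E_s$.
\end{thm}
\begin{proof}
We use the notation of Proposition \ref{prop:normal}. For $1\le i\le j\le n$, let $\Phi_{ij}(\xi)$ be the coefficient of $w^{-i}$ in
\[
 \tr\Big(\frac{\overline{\Gamma(\xi)}}{w}+\overline{H_\xi(w)}\Big)^j,
\]
where the bar denotes the first diagonal block, as before. Consider the equations
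\begin{equation}\label{eq:system}
 \pi(\Gamma(\xi))=0,\qquad\Phi_{ij}(\xi)=0\quad(1\le i\le j\le n).
\end{equation}
The first equation makes $\mathsf Z_\xi(w)$ conjugate to a block triangular operator whose diagonal blocks, apart from the first, are regular at $w=0$. By Newton's identities, the other equations make the characteristic polynomial of the first block regular at $w=0$. Thus \eqref{eq:system} implies that the pole of $Z_\xi$ at $w=0$ is apparent.

Now substitute $\xi=\varepsilon\xi'$. Since $\Gamma(0)=0$, the function $\Gamma(\varepsilon\xi')$ is divisible by $\varepsilon$. Each term of $\Phi_{ij}$ contains at least $i$ factors $\overline\Gamma$. In the terms with exactly $i$ such factors, all the other factors are $\overline{H_\xi(0)}$. Hence
\[
 \Psi(\varepsilon,\xi')=\Big(\varepsilon^{-1}\pi(\Gamma(\varepsilon\xi')),\ \big(\varepsilon^{-i}\Phi_{ij}(\varepsilon\xi')\big)_{i,j}\Big)
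\]
extends analytically to a neighborhood of $(0,\xi_*)$ in $\R\times\mathbb B$. By Propositions \ref{prop:variation} and \ref{prop:normal},
\[
 \Psi(0,\xi')=\Big(\pi\big(-\tfrac{1}{s!}z^sL_{\xi'}\big),\ F\big(-\tfrac{1}{s!}z^s\overline{L_{\xi'}}\big)\Big).
\]
By Lemma \ref{lem:direction} and the homogeneity of the $F_{ij}$, the map $\Psi$ vanishes at $(0,\xi_*)$, and its partial differential along $\mathbb B_0$ is surjective there.

The implicit function theorem now gives a real analytic solution $\xi'(\varepsilon,\lambda')$ of $\Psi=0$, defined for small $(\varepsilon,\lambda')$, whose $\lambda$-component is $\lambda'$ and for which $\xi'(0,0)=\xi_*$. For $\varepsilon>0$, the point $\xi=\varepsilon\,\xi'(\varepsilon,\lambda')$ solves \eqref{eq:system}.

Let us check the assumptions of Proposition \ref{prop:realize} for $(\phi^{\bc},Z_\xi)$, when $\varepsilon>0$ and $(\varepsilon,\lambda')$ is small. Assumption 1 holds with $\lambda=\varepsilon\lambda'$, and assumption 4 was shown above. The entries of $\bc$ are distinct, because those of $\xi_*$ are. This gives assumption 2.

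For assumption 3 we verify \eqref{eq:kernel}. If $r\ge2$, then $\Gamma(\xi)$ kills $\mathcal I_{r-1}$. So $\mathsf C(\xi)$ kills the polynomial $G_\xi(0)\omega_{r-1}$, whose constant term is close to $\omega_{r-1}(0)\ne0$. If $r=1$, then $s=4$. The equations $\Phi_{jj}=0$ show that $\mathsf C(\xi)$ is nilpotent, so its kernel is nonzero. As $(\varepsilon,\lambda')\to0$, the operator $\varepsilon^{-1}\mathsf C(\xi)$ tends to $-z^4L_{\xi_*}/4!$. Hence unit vectors in its kernel accumulate only in $\ker L_{\xi_*}$, and \eqref{eq:kernel} follows from Lemma \ref{lem:direction}.

Fix one small $\varepsilon>0$. As $\lambda'$ varies, Proposition \ref{prop:realize} yields a DIMSIM of order and stage order $s$ with Runge--Kutta stability for every $\lambda$ in an interval $[0,\lambda_0)$. Its abscissae are $O(\varepsilon)$. Adding a common constant to them does not affect \eqref{eq:order} or $M(z)$, so we can place them in $[0,1]$.

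Finally, for $\lambda=0$ the function $R=\tr\,M$ is a polynomial of degree at most $s$ with $R=e^z+O(z^{s+1})$. Hence $R=E_s$.
\end{proof}

\end{document}
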